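\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pad}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Entrywise transforms preserving inertia conditions in fixed dimension}
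\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $n\geq 3$ and a set $S$ of inertias of $n\times n$ real symmetric or complex Hermitian matrices. We study the functions $f$ such that a matrix has inertia in $S$ exactly when its entrywise image under $f$ does. For all but sixteen explicit sets $S$, every such function is a real multiple of the identity or of complex conjugation; for those sixteen, this is false. The two cases of positive definiteness and positive semidefiniteness form a recent theorem of Guillot, Gupta, Vishwakarma, and Yip. We next show that for a single inertia class, preservation in one direction already gives the same conclusion, unless the class is definite or has rank at most one. Finally, for $k\geq1$, we find the least dimension in which the preservers of matrices with at most $k$ negative eigenvalues coincide with the dimension-free preservers of Belton, Guillot, Khare, and Putinar. It is $k+3$ over $\R$ and $\max\{2k+2,5\}$ over $\C$. No regularity is assumed in any of these results.
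\end{abstract}

\maketitle

\section{Introduction}

A function $f$ acts entrywise on a matrix $A=(a_{ij})$ by $f[A]:=(f(a_{ij}))$. By the Schur product theorem \cite{Schur}, power series with nonnegative coefficients preserve positive semidefiniteness under this action. Schoenberg \cite{Schoenberg} and Rudin \cite{Rudin} proved that no other real function does so in all dimensions. In one fixed dimension there are many more preservers. Vasudeva \cite{Vasudeva} described them for $2\times2$ matrices, FitzGerald and Horn \cite{FH} found the power functions among them, and Bouthat and Guillot \cite{BG} recently characterized them in each dimension for matrices with entries in $(0,\rho)$.

Prompted by their work over finite fields \cite{GGVY-ff}, Guillot, Gupta, Vishwakarma, and Yip asked that the failure of positivity be preserved as well. They called the resulting functions \emph{sign preservers}, and found that very few exist. Throughout, $\F$ is $\R$ or $\C$, and $H_n(\Omega)$ is the set of $n\times n$ Hermitian matrices with entries in $\Omega\subseteq\F$. We call a function \emph{standard} if it is $z\mapsto cz$ or $z\mapsto c\overline z$ for some real $c\neq0$.

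\begin{theorem}[Guillot, Gupta, Vishwakarma, and Yip {\cite[Theorem 1.8]{GGVY}}]\label{Tggvy}
Let $n\geq3$ and $f:\F\to\F$. The following are equivalent:
\begin{enumerate}
\item $A\in H_n(\F)$ is positive definite if and only if $f[A]$ is.
\item $A\in H_n(\F)$ is positive semidefinite if and only if $f[A]$ is.
\item $f$ is standard, with $c>0$.
\end{enumerate}
\end{theorem}

Definiteness and semidefiniteness are conditions on the \emph{inertia} $\In A:=(n_+(A),n_-(A))$, which counts the positive and the negative eigenvalues of $A$ with multiplicity. We leave the nullity out of this notation. Any assertion about $\In f[A]$, or about the eigenvalues of $f[A]$, is understood to include the assertion that $f[A]$ is Hermitian.

Linear preservers of an inertia class are a classical subject \cite{JP,Loewy}. Entrywise preservers of indefinite matrices were classified only recently, under hypotheses that involve matrices of all sizes.

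\begin{theorem}[Belton, Guillot, Khare, and Putinar {\cite[Theorems 1.2 and 1.4]{BGKP}}]\label{Tbgkp}
Let $0<\rho\leq\infty$, let $f:(-\rho,\rho)\to\R$, and let $A$ range over the symmetric matrices of all sizes with entries in $(-\rho,\rho)$.
\begin{enumerate}
\item Fix $k\geq0$. Then $\In f[A]=\In A$ whenever $n_-(A)=k$ if and only if $f(x)=cx$ with $c>0$.
\item Fix $k\geq1$. Then $n_-(f[A])\leq k$ whenever $n_-(A)\leq k$ if and only if $f$ is constant or $f(x)=cx+d$ with $c>0$ and $d\geq0$.
\end{enumerate}
\end{theorem}

Complex and multivariable versions also appear in \cite{BGKP}, and Lorentz--Gram matrices are treated in \cite{BGKP-Lob}. The proof of Theorem~\ref{Tbgkp} passes through Schoenberg's theorem, and so it needs arbitrarily large matrices.

In this paper we fix the dimension and consider every condition on the inertia. By Sylvester's law, this is the same as considering every property of Hermitian matrices that is invariant under congruence. Set
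\[
\Delta_n:=\{(p,q)\in\mathbb Z_{\geq0}^2:p+q\leq n\},\qquad S^{\op}:=\{(q,p):(p,q)\in S\}\quad\text{for } S\subseteq\Delta_n .
\]

\begin{definition}[$S$-preservers]
Let $S\subseteq\Delta_n$. A function $f:\F\to\F$ is an \emph{$S$-preserver} if
\[
\In A\in S\iff \In f[A]\in S\qquad\text{for all }A\in H_n(\F).
\]
\end{definition}

The following consequence of our first main result determines exactly how far Theorem~\ref{Tggvy} extends.

\begin{theorem}\label{Tmain}
Fix $n\geq3$ and $S\subseteq\Delta_n$. The following are equivalent:
\begin{enumerate}
\item Both $S$ and $\Delta_n\setminus S$ contain a pair $(p,q)$ with $p+q\geq2$.
\item Every $S$-preserver $f:\F\to\F$ is standard.
\end{enumerate}
When these hold, the $S$-preservers are the standard functions with $c>0$ if $S\neq S^{\op}$, and all the standard functions if $S=S^{\op}$.
\end{theorem}

Condition (1) fails for just sixteen of the $2^{(n+1)(n+2)/2}$ subsets of $\Delta_n$. Theorem~\ref{Tggvy} consists of the two cases $S=\{(n,0)\}$ and $S=\{(p,0):0\leq p\leq n\}$. We list a few others, writing $\lambda_1\geq\dots\geq\lambda_n$ for the eigenvalues.

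\begin{corollary}
Fix $n\geq3$, $1\leq j\leq n$, $2\leq r\leq n-1$, and one of the properties
\[
\lambda_j>0,\qquad \lambda_j\geq0,\qquad \det>0,\qquad \operatorname{rank}\leq r .
\]
Suppose that $A\in H_n(\F)$ has this property if and only if $f[A]$ is a Hermitian matrix with this property. Then $f$ is standard. For the first two properties, $c>0$.
\end{corollary}

\subsection{Main results}

Our first result allows smaller domains, and different conditions on $A$ and on $f[A]$. The last two requirements in the next definition are taken from \cite{GGVY}.

\begin{definition}
A nonempty set $\Omega\subseteq\F$ is \emph{admissible} if it is open in $\F$ and connected, and if $z\in\Omega$ implies $\overline z\in\Omega$ and $|z|\in\Omega$. We then write $I:=\Omega\cap(0,\infty)$.
\end{definition}

The set $I$ consists of the nonzero moduli of points of $\Omega$, so it is a nonempty open interval. Examples of admissible sets are $\F$, the open subintervals of $(0,\infty)$, and the open discs and annuli centered at $0$. Since $\Omega$ may contain no negative numbers, the relevant inertias are those in
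\[
\Gamma_n:=\{(p,q)\in\Delta_n: p\geq1,\ p+q\geq2\}.
\]

\begin{utheorem}\label{TA}
Fix $n\geq3$ and an admissible $\Omega\subseteq\F$. Let $S,T\subseteq\Delta_n$ with $\emptyset\neq S\cap\Gamma_n\neq\Gamma_n$. If $f:\Omega\to\C$ satisfies
\[
\In A\in S\iff\In f[A]\in T\qquad\text{for all }A\in H_n(\Omega),
\]
then $f$ is standard.
\end{utheorem}

For sign preservers, \cite{GGVY} also treats certain domains that are not open or not connected. We do not pursue those here.

Preserving positive definiteness in one direction is far from enough to make $f$ standard. Our second result shows that the definite classes are the only inertia classes of rank at least two with this flexibility.

\begin{utheorem}\label{TB}
Fix $n\geq3$ and $(p,q)\in\Delta_n$. The following are equivalent:
\begin{enumerate}
\item $p+q\geq2$ and $(p,q)\notin\{(n,0),(0,n)\}$.
\item If $f:\F\to\F$ satisfies $\In f[A]=(p,q)$ for all $A\in H_n(\F)$ with $\In A=(p,q)$, then $f$ is standard.
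\end{enumerate}
\end{utheorem}

Thus, when $\rho=\infty$, one inertia class in one dimension can replace the infinitely many in Theorem~\ref{Tbgkp}(1). For $q=0$, the closest earlier result is that of Guillot, Khare, and Rajaratnam \cite[Theorem B]{GKR}. They classify the real functions sending positive semidefinite matrices of rank at most $l$ to ones of rank at most $k$. They assume that $k\leq n-2$ and $f\in C^k$, and they can drop the smoothness on $[0,\rho)$ when $k\leq n-3$. Theorem~\ref{TB} prescribes the exact rank, includes rank $n-1$, and needs no smoothness.

Our last result is the fixed-dimensional form of Theorem~\ref{Tbgkp}(2) on the whole field, with the optimal dimension. This dimension depends on the field. Set
\[
N_\R(k):=k+3,\qquad N_\C(k):=\max\{2k+2,\,5\}.
\]

\begin{utheorem}\label{TC}
Fix $k\geq1$ and $n\geq N_\F(k)$. The following are equivalent for $f:\F\to\F$:
\begin{enumerate}
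\item $n_-(f[A])\leq k$ for all $A\in H_n(\F)$ with $n_-(A)\leq k$.
\item $f$ is a real constant, or $f(z)\equiv cz+d$, or $f(z)\equiv c\overline z+d$, where $c>0$ and $d\geq0$.
\end{enumerate}
For every $n<N_\F(k)$, some function satisfies \textup{(1)} but not \textup{(2)}.
\end{utheorem}

The proof of Theorem~\ref{Tggvy} in \cite{GGVY} descends to $2\times2$ principal submatrices, where positivity forces monotonicity and continuity. A general inertia condition is not inherited by submatrices, so we argue differently. We let one diagonal entry cross the value at which the matrix becomes singular. If membership in $S$ changes there, then the image matrix must be singular too, outside a countable set of crossing values. The resulting determinant identities make $f$ linear on $I$ and, after scaling, a local isometry of the plane. Neither Theorem~\ref{Tggvy} nor Theorem~\ref{Tbgkp} is used.

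\medskip

\textbf{Outline of the paper.} Section~\ref{Sprelim} collects the test matrices. In Section~\ref{Ssing} we show that a function sending enough singular matrices to singular matrices is standard. Theorems~\ref{TA} and~\ref{Tmain} are deduced in Section~\ref{SA}. Sections~\ref{SB} and~\ref{SC} contain the proofs of Theorems~\ref{TB} and~\ref{TC}.

\section{Test matrices and their inertia}\label{Sprelim}

We write $A\cong B$ if $B=U^*AU$ with $|\det U|=1$. Such matrices have the same inertia and the same determinant. Inertias are added and compared coordinatewise, and a real number is regarded as a $1\times1$ matrix. The letter $J$ denotes an all-ones matrix. We call $f$ \emph{symmetric} if $f(\overline z)=\overline{f(z)}$ on its domain. In that case $f$ is real on the real axis, and $f[A]$ is Hermitian whenever $A$ is.

\subsection{Bordered matrices}

The first lemma is the usual Schur complement formula, together with its degenerate case.

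\begin{lemma}\label{Lschur}
Let $B$ be Hermitian, and let $A(t):=\begin{pmatrix}B&v\\v^*&t\end{pmatrix}$ for $t\in\R$.
\begin{enumerate}
\item If $v=By$, then $A(t)\cong B\oplus(t-y^*By)$. Here $y^*By=v^*B^{-1}v$ if $B$ is invertible.
\item If $v$ is not in the range of $B$, then $\In A(t)$ does not depend on $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), subtract $y$ from the last basis vector. For (2), choose $w\in\ker B$ with $v^*w=1$. Adding $sw$ to the last basis vector, with $s\in\R$, turns $A(t)$ into $A(t+2s)$.
\end{proof}

In particular, for $b,c\in\R$ and $z,w\in\C$,
\begin{equation}\label{Eborder}
\In\begin{pmatrix}0&1&w\\1&b&z\\\overline w&\overline z&c\end{pmatrix}
=(1,1)+\In\bigl(c+b|w|^2-2\Re(z\overline w)\bigr).
\end{equation}
This formula lets us pass from $\R$ to $\C$ in Theorems~\ref{TB} and~\ref{TC}.

\begin{lemma}\label{Lcomplex}
Let $f:\C\to\C$ be symmetric with $f(x)=x$ on $\R$. Suppose that $n_-(f[A])\leq1$ for all $A\in H_3(\C)$ with $\In A=(2,1)$. Then $f(z)\equiv z$ or $f(z)\equiv\overline z$.
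\end{lemma}

\begin{proof}
Take $b=0$ and $c>2\Re(z\overline w)$ in \eqref{Eborder}. The image matrix has the same form, so $c\geq2\Re(f(z)\overline{f(w)})$. Hence
\[
\Re\bigl(f(z)\overline{f(w)}\bigr)\leq\Re(z\overline w)\qquad\text{for all }z,w\in\C .
\]
The choices $w=\pm1$ give $\Re f(z)=\Re z$. The inequality then reads $\Im f(z)\,\Im f(w)\leq\Im z\,\Im w$, and replacing $w$ by $\overline w$ shows that equality holds. Thus $\Im f(i)=\pm1$, and $\Im f(z)=\Im f(i)\,\Im z$ for all $z$.
\end{proof}

\subsection{Extensions of Hermitian matrices}

Let $A$ be Hermitian with last diagonal entry $t$. For real $x_1,\dots,x_j$, form $\Pad(A;x_1,\dots,x_j)$ by appending $j$ copies of the last row and column of $A$, and then changing the new diagonal entries to $x_1,\dots,x_j$. For $j=1$ this is the extension used in \cite[Section 2.2]{GGVY}. Subtracting the original row and column from their copies gives, for symmetric $f$,
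\begin{equation}\label{Epad}
\begin{aligned}
\Pad(A;x_1,\dots,x_j)&\cong A\oplus\diag(x_1-t,\dots,x_j-t),\\
f[\Pad(A;x_1,\dots,x_j)]&\cong f[A]\oplus\diag\bigl(f(x_1)-f(t),\dots,f(x_j)-f(t)\bigr).
\end{aligned}
\end{equation}
When every $x_i$ equals $t$, neither inertia changes; this is the inflation used in \cite{BGKP}. Consequently, \emph{each of our hypotheses on $n\times n$ matrices also holds for all smaller matrices}. We use this without further comment.

Our second extension is a version of the familiar device of subtracting $f(0)$; see \cite{GKR,BGKP}. For $a\in\R$ and Hermitian $C$, set
\[
\Sigma_a(C):=(C\oplus0)+aJ,\qquad f_a(z):=f(z+a)-f(a).
\]
Then $f_a(0)=0$ and $f[\Sigma_a(C)]=\Sigma_{f(a)}(f_a[C])$. Subtracting the last row and column from the others gives
\begin{equation}\label{Eshift}
\Sigma_a(C)\cong C\oplus(a),\qquad f[\Sigma_a(C)]\cong f_a[C]\oplus(f(a)).
\end{equation}

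For $(p,q)\in\Gamma_n$, put $\sigma(p,q):=(2,0)$ if $p\geq2$, and $\sigma(p,q):=(1,1)$ if $p=1$. In both cases $\sigma(p,q)\leq(p,q)$.

\begin{lemma}\label{Lsym}
Let $\Omega$ be admissible, $(p,q)\in\Gamma_n$, and $f:\Omega\to\C$. If $f[A]$ is Hermitian for all $A\in H_n(\Omega)$ with $\In A=(p,q)$, then $f$ is symmetric.
\end{lemma}

\begin{proof}
Every $z\in\Omega$ is an entry of a matrix in $H_2(\Omega)$ with inertia $\sigma(p,q)$ and last diagonal entry $t\in I$. For $z\neq0$, use $\left(\begin{smallmatrix}|z|&z\\\overline z&t\end{smallmatrix}\right)$ with $t$ on the appropriate side of $|z|$. For $z=0$, use $\left(\begin{smallmatrix}t&0\\0&t\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}0&t\\t&t\end{smallmatrix}\right)$. As $I$ is open, \eqref{Epad} extends this matrix to one in $H_n(\Omega)$ with inertia $(p,q)$. Its image is Hermitian, so $f(\overline z)=\overline{f(z)}$.
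\end{proof}

\section{Functions preserving singularity}\label{Ssing}

The next proposition underlies Theorem~\ref{TA} and the singular case of Theorem~\ref{TB}.

\begin{proposition}\label{Psing}
Let $\Omega\subseteq\F$ be admissible and $E\subseteq I$ countable. Let $p\geq1$, $q\geq0$, and $r:=p+q\geq2$. Let $f:\Omega\to\C$ be symmetric, and injective on $I$. Suppose that $f[A]$ is singular whenever
\begin{equation}\label{Eblock}
A=\begin{pmatrix}B&v\\v^*&t\end{pmatrix}
\end{equation}
is a singular matrix in $H_{r+1}(\Omega)$ with $\In B=(p,q)$ and $t\in I\setminus E$. Then $f$ is standard.
\end{proposition}

\begin{proof}
Write $\sigma:=\sigma(p,q)$.

\smallskip\noindent\emph{Step 1: reduction to sizes two and three.} We claim the following.
\begin{itemize}
\item[$(*)$] Let $A$ be a singular Hermitian matrix of the form \eqref{Eblock} with entries in $\Omega$. If $B$ is invertible, $\In B\in\{(1,0),\sigma\}$, and $t\in I\setminus E$, then $\det f[A]=0$.
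\end{itemize}
Indeed, $t=v^*B^{-1}v$. Choose $x_1,\dots,x_j\in I\setminus\{t\}$ with $\In B+\sum_i\In(x_i-t)=(p,q)$, and put $A':=\Pad(A;x_1,\dots,x_j)$. This is a singular matrix in $H_{r+1}(\Omega)$. Let $B'$ be obtained from $A'$ by deleting the row and column of the original corner entry $t$. The Schur complement of $B$ in $B'$ is
\[
tJ+\diag(x_i-t)-(v^*B^{-1}v)J=\diag(x_i-t),
\]
so $\In B'=(p,q)$. After a permutation of indices, the hypothesis applies to $A'$. By \eqref{Epad},
\[
0=\det f[A']=\det f[A]\prod_i\bigl(f(x_i)-f(t)\bigr),
\]
and $(*)$ follows from injectivity.

\smallskip\noindent\emph{Step 2: $f$ is linear on $I$.} The $2\times2$ case of $(*)$ gives the rank-one identity familiar from \cite{GKR,GGVY}:
\begin{equation}\label{Erankone}
f(s)f(t)=f(\sqrt{st})^2\qquad(s\in I,\ t\in I\setminus E).
\end{equation}
One zero of $f$ in $I$ would therefore produce infinitely many, contrary to injectivity. So $f$ has no zero in $I$, and by \eqref{Erankone} it has constant sign there. The hypotheses are unaffected by multiplying $f$ by a nonzero real number, so we may assume that $f>0$ on $I$.

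Let $x>0$ and $a\pm x\in I$. Take $b$ close to $x$ if $\sigma=(2,0)$, and close to $-x$ if $\sigma=(1,1)$. Then $a+b$ and $t:=a+x^2/b$ lie in $I$, and we can choose $b$ so that $t\notin E$. By \eqref{Eshift}, the two matrices
\[
\begin{pmatrix}a&a&a\\a&a+b&a\pm x\\a&a\pm x&t\end{pmatrix}\cong(a)\oplus\begin{pmatrix}b&\pm x\\\pm x&x^2/b\end{pmatrix}
\]
are singular, and their leading $2\times2$ block has inertia $\sigma$. As $f(a)\neq0$, we obtain from $(*)$ and \eqref{Eshift} that
\[
f_a(x)^2=f_a(b)f_a(x^2/b)=f_a(-x)^2 .
\]
Injectivity forces $f_a(x)=-f_a(-x)$, that is, $f(a+x)+f(a-x)=2f(a)$. Hence $-f$ is midconvex and bounded above on $I$. Such a function is continuous \cite[Chapter VII]{RV}, so $f(x)=cx+d$ on $I$, with $c\neq0$. Now \eqref{Erankone} becomes $cd(\sqrt s-\sqrt t)^2=0$, whence $d=0$. Dividing by $c$, we assume from now on that $f(x)=x$ on $I$.

\smallskip\noindent\emph{Step 3: if $0\in\Omega$, then $f(z)=z$ for all real $z\in\Omega$.} Here $\inf I=0$. Let $z\in\Omega$ with $z\leq0$. Choose $a\in I$ with $a>|z|$ and $a\neq f(z)$. Then choose a small $u\in I$ such that $t:=2u^2/(a+z)\in I\setminus E$. Let $A$ be
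\[
\begin{pmatrix}a&z&u\\z&a&u\\u&u&t\end{pmatrix}\ \text{ if }\sigma=(2,0),\qquad
\begin{pmatrix}z&a&u\\a&z&u\\u&u&t\end{pmatrix}\ \text{ if }\sigma=(1,1).
\]
Then $A$ is singular and its leading block has inertia $\sigma$. By $(*)$,
\[
0=\pm\det f[A]=(a-f(z))\bigl((a+f(z))t-2u^2\bigr)=(a-f(z))\,t\,(f(z)-z).
\]
So $f(z)=z$. If $\F=\R$, then $\Omega$ is an interval which either equals $I$ or contains $0$, and the proof is complete.

\smallskip\noindent\emph{Step 4: the case $\F=\C$.} For $z\in\Omega\setminus\{0\}$, choose $s\in I$ near $|z|$ with $t:=|z|^2/s\in I\setminus E$. Applying $(*)$ to $\left(\begin{smallmatrix}s&z\\\overline z&t\end{smallmatrix}\right)$ gives $|f(z)|=|z|$.

Fix $z_0\in\Omega\setminus\{0\}$, put $u:=|z_0|$, and fix $b\in I$ with $(1,0)+\In(b-u)=\sigma$. For $(a,z,w)\in I\times\Omega\times\Omega$ near $(u,z_0,z_0)$, consider the singular matrix
\[
A=\begin{pmatrix}a&z&w\\\overline z&b&u\\\overline w&u&t\end{pmatrix},\qquad
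t:=\frac{au^2+b|w|^2-2u\Re(z\overline w)}{ab-|z|^2}.
\]
At $(u,z_0,z_0)$ the leading block has inertia $\sigma$, we have $t=u$, and $\partial t/\partial a=-1$. Hence there is a disc $D\subseteq\Omega\setminus\{0\}$ about $z_0$ with the following property: for all $z,w\in D$, some $a\in I$ gives a leading block of inertia $\sigma$ and $t\in I\setminus E$. Since $f$ fixes $a,b,u,t$ and preserves moduli, $(*)$ yields
\[
0=\det f[A]-\det A=2u\Bigl(\Re\bigl(f(z)\overline{f(w)}\bigr)-\Re(z\overline w)\Bigr).
\]
Therefore $|f(z)-f(w)|=|z-w|$ for all $z,w\in D$.

A distance-preserving map from a disc into the plane is the restriction of a unique isometry of the plane. As $\Omega\setminus\{0\}$ is connected, $f$ agrees on this set with a single isometry. That isometry fixes $I$ pointwise, so it is $z\mapsto z$ or $z\mapsto\overline z$. If $0\in\Omega$, then $f(0)=0$ by Step~3.
\end{proof}

\section{Preservers of arbitrary inertia conditions}\label{SA}

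\begin{proof}[Proof of Theorem~\ref{TA}]
Since $S$ meets $\Gamma_n$, Lemma~\ref{Lsym} shows that $f$ is symmetric. Let $\chi$ be the indicator function of $S$, and consider the triples
\[
\{(p,q),\,(p+1,q),\,(p,q+1)\},\qquad(p,q)\in\Gamma_{n-1}.
\]
Each element of $\Gamma_n$ with coordinate sum at least $3$ shares a triple with an element of smaller sum. The two remaining elements, $(2,0)$ and $(1,1)$, each share a triple with $(2,1)$, because $n\geq3$. So the triples connect $\Gamma_n$, and $\chi$ is nonconstant on one of them. Fix the corresponding $(p,q)$, and let $r:=p+q$, so that $2\leq r\leq n-1$.

For $\tau\in I$, call $(B,v)\in H_r(\Omega)\times\Omega^r$ a \emph{test pair at $\tau$} if $\In B=(p,q)$ and $v^*B^{-1}v=\tau$. Every $\tau\in I$ has a test pair: take $B=\Pad((\tau);x_1,\dots,x_{r-1})$ with suitable $x_i\in I$, and let $v$ be the first column of $B$.

Given a test pair at $\tau$, define $A(t)$ for $t\in I$ as in Lemma~\ref{Lschur}. Then
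\[
\In A(t)=(p,q)+\In(t-\tau),
\]
so $\chi(\In A(t))$ is not constant on $I$. By hypothesis, $\In f[A(t)]$ is then not constant either. Lemma~\ref{Lschur} shows that $f[v]$ lies in the range of $f[B]$, and that there is a real number $s=s(B,v)$ with
\begin{equation}\label{Eimage}
f[A(t)]\cong f[B]\oplus(f(t)-s)\qquad(t\in I).
\end{equation}
Using the hypothesis again, we get, for all $t,t'\in I$,
\begin{equation}\label{Esep}
\chi(\In A(t))\neq\chi(\In A(t'))\quad\Longrightarrow\quad\sgn(f(t)-s)\neq\sgn(f(t')-s).
\end{equation}

We claim that $f$ is injective on $I$, and that there is a countable set $E\subseteq I$ such that $s=f(\tau)$ for every test pair at every $\tau\in I\setminus E$.

\smallskip\noindent\emph{Case 1: $\chi(p+1,q)=\chi(p,q+1)\neq\chi(p,q)$.} By \eqref{Esep}, we have $\sgn(f(t)-s)\neq\sgn(f(\tau)-s)$ for all $t\neq\tau$. As $\tau$ is arbitrary, $f$ is injective on $I$. If $f(\tau)>s$, then $f(t)\leq s$ for all $t\neq\tau$, so $\tau$ is the unique maximum point of $f$ on $I$. Likewise, if $f(\tau)<s$, then $\tau$ is the unique minimum point. The claim thus holds with a set $E$ of at most two points.

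\smallskip\noindent\emph{Case 2: $\chi(p+1,q)\neq\chi(p,q+1)$.} Now $\sgn(f(t)-s)\neq\sgn(f(t')-s)$ whenever $t<\tau<t'$. Again $f$ is injective on $I$. In particular, $f-s$ takes a nonzero value on each side of $\tau$. No sign occurs on both sides, so $f\leq s$ on one side and $f\geq s$ on the other. Which side is the lower one does not depend on the test pair: for test pairs at $\tau$ and $\tau'$, compare $f(t)$ with $f(t')$, where $t<\min\{\tau,\tau'\}$ and $t'>\max\{\tau,\tau'\}$. Hence $f$ is monotone on $I$, and $s$ lies between its one-sided limits at $\tau$. The claim holds with $E$ the set of discontinuities of $f|_I$.

\smallskip
By the claim and \eqref{Eimage}, the matrix $f[A(\tau)]$ is singular for every test pair at every $\tau\in I\setminus E$. These matrices $A(\tau)$ are exactly the ones in the hypothesis of Proposition~\ref{Psing}. Therefore $f$ is standard.
\end{proof}

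\begin{proof}[Proof of Theorem~\ref{Tmain}]
$(1)\implies(2)$: The sets $\Gamma_n$ and $\Gamma_n^{\op}$ both contain $(1,1)$, and their union is the set of pairs in $\Delta_n$ with $p+q\geq2$. So the indicator function of $S$ is nonconstant on one of them. If it is nonconstant on $\Gamma_n$, apply Theorem~\ref{TA} with $T=S$. Otherwise, apply Theorem~\ref{TA} to $z\mapsto f(-z)$, with $S^{\op}$ and $S$ in place of $S$ and $T$.

$(2)\implies(1)$: Let $\varphi(z):=z|z|^2$. This is a symmetric bijection of $\F$ satisfying $\varphi[\pm vv^*]=\pm\varphi[v]\varphi[v]^*$, and the same is true of $\varphi^{-1}$. Thus $A\mapsto\varphi[A]$ is a bijection of $H_n(\F)$ that maps each of the inertia classes $(0,0)$, $(1,0)$, $(0,1)$ onto itself. It therefore maps the set of matrices of rank at least two onto itself. If (1) fails, then $\varphi$ is a nonstandard $S$-preserver.

The last assertion holds because a standard function fixes every inertia if $c>0$, and exchanges its two coordinates if $c<0$.
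\end{proof}

\begin{remark}
The inertia of a matrix in $H_2(\F)$ is determined by the signs of its diagonal entries and of its determinant, and $\varphi$ preserves these signs. So $n\geq3$ is necessary for every inertia condition in Theorems~\ref{Tmain} and~\ref{TB}.
\end{remark}

\section{Preservers of a single inertia class}\label{SB}

\begin{proof}[Proof of Theorem~\ref{TB}]
$(2)\implies(1)$: We have seen that $\varphi(z)=z^2\overline z$ preserves the three classes of rank at most one. It preserves the class $(n,0)$ by the Schur product theorem, and then $(0,n)$ because it is odd.

$(1)\implies(2)$: Replacing $f$ by $z\mapsto-f(-z)$ exchanges $p$ and $q$, so we may assume that $p\geq q$. Then $(p,q)\in\Gamma_n$, and $f$ is symmetric by Lemma~\ref{Lsym}. Let $r:=p+q$.

\smallskip\noindent\emph{(The singular case $r<n$.)} Given two distinct positive numbers, label them $a$ and $x_1$ so that $(1,0)+\In(x_1-a)=\sigma(p,q)$. Choose $x_2,\dots,x_{r-1}$ so that $\Pad((a);x_1,\dots,x_{r-1})$ has inertia $(p,q)$. Its image is an $r\times r$ matrix of rank $r$, so $f(x_1)\neq f(a)$ by \eqref{Epad}. Thus $f$ is injective on $(0,\infty)$. Next, a singular matrix $A\in H_{r+1}(\F)$ of the form \eqref{Eblock} with $\In B=(p,q)$ has inertia $(p,q)$. Hence $f[A]$ has rank $r$ and is singular. Proposition~\ref{Psing} applies with $E=\emptyset$.

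\smallskip\noindent\emph{(The nonsingular case $r=n$.)} Now $p\geq2$ and $q\geq1$. We proceed in three steps.

\smallskip\noindent\emph{Step 1: monotonicity.} By \eqref{Epad}, for real $a,x_1,\dots,x_{n-1}$,
\begin{equation}\label{Ecount}
\In a+\sum_i\In(x_i-a)=(p,q)\quad\Longrightarrow\quad\In f(a)+\sum_i\In\bigl(f(x_i)-f(a)\bigr)=(p,q).
\end{equation}
The left equality can be arranged with $x_1>a$ for any $a\neq0$, and with $x_1<a$ for any $a>0$. Moving only $x_1$, we learn the following about $\varepsilon(x,y):=\sgn(f(y)-f(x))$, defined for real $x<y$. If $x\neq0$, then $\varepsilon(x,y)$ is nonzero and independent of $y$. If $y>0$, then it is nonzero and independent of $x$.

For $y>0$ this gives $\varepsilon(x,y)=\varepsilon(-1,y)=\varepsilon(-1,1)$. For $y\leq0$ it gives $\varepsilon(x,y)=\varepsilon(x,1)=\varepsilon(-1,1)$. So $f$ is strictly monotone on $\R$.

If $f$ is decreasing, then \eqref{Ecount} with $a=-1$ gives $q\geq p$. In that case $p=q$, and $-f$ also satisfies the hypothesis. We may therefore assume that $f$ is increasing. Then \eqref{Ecount} shows that $\sgn f(a)=\sgn a$ for all real $a\neq0$.

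\smallskip\noindent\emph{Step 2: continuity.} Fix $a<0$ and let $g:=f_a$, so that $\sgn g(x)=\sgn x$ on $\R$. Let $C\in H_2(\R)$ be positive definite, and let $D$ be a diagonal matrix of size $n-3$ with inertia $(p-2,q-1)$. Then $\Sigma_a(C\oplus D)$ has inertia $(p,q)$. By \eqref{Eshift}, so does $g[C]\oplus g[D]\oplus(f(a))$. Hence $g[C]$ is positive definite.

This forces continuity, as in \cite{Vasudeva,GGVY}. Explicitly, for $u>0$ and small $\delta>0$, take
\[
C=\begin{pmatrix}u-\delta&u+\delta\\u+\delta&u+4\delta\end{pmatrix},\qquad\det C=u\delta-5\delta^2>0 .
\]
Letting $\delta\to0^+$ gives $g(u+)^2\leq g(u-)g(u+)$. Since $g$ is increasing and $g(u+)>0$, it is continuous at $u$. As $a<0$ and $u>0$ are arbitrary, $f$ is continuous on $\R$. In particular, $f(0)=0$.

\smallskip\noindent\emph{Step 3: linearity.} Normalize $f(1)=1$. Taking direct sums with invertible diagonal matrices, we now see that $f$ preserves the classes $(2,0)$ and $(1,1)$ in $H_2(\F)$, and the class $(2,1)$ in $H_3(\F)$.

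For distinct $x,y>0$, the matrix $\left(\begin{smallmatrix}y&-x\\-x&y\end{smallmatrix}\right)$ shows that $f(y)+f(-x)$ has the sign of $y-x$. By continuity, $f$ is odd on $\R$. Next, \eqref{Eborder} with $w=1$ and $z$ real shows that $b+c>2z$ implies $f(b)+f(c)>2f(z)$. By continuity, $f$ is convex on $\R$. An odd convex function is linear, so $f(x)=x$ on $\R$. If $\F=\C$, then Lemma~\ref{Lcomplex} finishes the proof.
\end{proof}

\begin{remark}
The proof of the singular case works on every admissible domain, for each $(p,q)\in\Gamma_{n-1}$.
\end{remark}

\section{Negativity preservers in fixed dimension}\label{SC}

We first treat real $4\times4$ matrices with at most one negative eigenvalue. The first test matrix below has the block form used in \cite[Lemma 2.1]{BGKP}.

\begin{lemma}\label{Lfour}
Let $f:\R\to\R$ be nondecreasing and nonconstant. Suppose that $n_-(f[A])\leq1$ for all $A\in H_4(\R)$ with $n_-(A)\leq1$. Then $f(x)=cx+d$ with $c>0$ and $d\geq0$.
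\end{lemma}

\begin{proof}
Let $K:=\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. For $R>0$, the matrix $\left(\begin{smallmatrix}0&RK\\RK&0\end{smallmatrix}\right)$ has inertia $(1,1)$. Its image has the eigenvectors $(1,-1,-1,1)^T$ and $(1,1,-1,-1)^T$, with respective eigenvalues $f(-R)-f(R)$ and $2f(0)-f(R)-f(-R)$. The first is negative for large $R$, so
\begin{equation}\label{Econcave}
f(R)+f(-R)\leq2f(0)\qquad\text{for all large }R .
\end{equation}

We show that $L:=\inf f$ equals $-\infty$. Otherwise $L':=\sup f$ is finite by \eqref{Econcave}, and we can choose $a>0$ with $2f(a)>L+L'$. For $y>0$, the $4\times4$ matrix $\Sigma_a(yK\oplus(-y))$ has one negative eigenvalue. By \eqref{Eshift}, the matrix $f_a[yK]\oplus(f_a(-y))$ has at most one. But two of its eigenvalues are $f_a(y)+f_a(-y)$ and $f_a(-y)$. As $y\to\infty$, these tend to $L+L'-2f(a)<0$ and $L-f(a)<0$, a contradiction.

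Now let $b\in\R$ and $y>0$. Choose $a<\min\{b,0\}$ with $f(a)<0$, and let $A:=\Sigma_a(\Sigma_{b-a}(yK))$. Two applications of \eqref{Eshift} give
\[
A\cong yK\oplus(b-a)\oplus(a),\qquad f[A]\cong f_b[yK]\oplus(f(b)-f(a))\oplus(f(a)).
\]
Since $n_-(A)=1$ and $f(a)<0$, the matrix $f_b[yK]$ is positive semidefinite. Hence $f(b+y)+f(b-y)\geq2f(b)$. Being monotone and midconvex, $f$ is convex. Then \eqref{Econcave} forces $f$ to be affine on $[-R,R]$ for all large $R$. So $f(x)=cx+d$ with $c>0$. Finally, $f[\diag(-1,0)]\cong\diag(-c,d)$ by \eqref{Eshift}, which gives $d\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC} (the equivalence)]
$(2)\implies(1)$: A constant function produces matrices of rank at most $1\leq k$. In the other cases, adding the positive semidefinite matrix $dJ$ to $cA$ or $c\overline A$ cannot increase $n_-$.

$(1)\implies(2)$: We may assume that $n=N_\F(k)$, which is at least $k+3$. By Lemma~\ref{Lsym}, $f$ is symmetric. For real $x<y$, the $n\times n$ matrix $xJ+(y-x)\Id$ has at most one negative eigenvalue. If $f(y)<f(x)$, then its image $f(x)J+(f(y)-f(x))\Id$ has at least $n-1>k$. So $f$ is nondecreasing on $\R$.

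\smallskip\noindent\emph{Case 1: $f$ is not constant on $\R$.} We claim that
\begin{equation}\label{Efour}
n_-(f[A])\leq1\qquad\text{for all }A\in H_4(\F)\text{ with }n_-(A)\leq1 .
\end{equation}
This is immediate for $k=1$, so let $k\geq2$.

We first show that $L:=\inf_\R f$ equals $-\infty$. Suppose not. Choose $x<y$ with $f(x)<f(y)$ and $x+y>0$, and let $P_m:=yJ+(x-y)\Id\in H_m(\R)$. For small $\delta>0$, the vector $u:=(1,1,-\delta,0,\dots,0)^T\in\R^{k+1}$ satisfies $u^TP_{k+1}u>0$. Let $X$ be the $(k+1)\times2$ matrix with columns
\[
(1,2,3/\delta,1,\dots,1)^T\quad\text{and}\quad(2,1,3/\delta,1,\dots,1)^T .
\]
It has positive entries and rank two, and $X^Tu=0$. Set
\[
A_R:=\begin{pmatrix}P_{k+1}&-RX\\-RX^T&P_2\end{pmatrix}\in H_{k+3}(\R).
\]
On the three-dimensional space of vectors $(\alpha u-X\eta,\eta)$, with $\alpha\in\R$ and $\eta\in\R^2$, the quadratic form of $A_R$ is
\[
(\alpha u-X\eta)^TP_{k+1}(\alpha u-X\eta)+\eta^TP_2\eta+2R\|X\eta\|^2 .
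\]
The coefficient of $\alpha^2$ is positive and $X^TX$ is positive definite, so this form is positive definite for large $R$. Thus $n_-(A_R)\leq k$ for large $R$. On the other hand,
\[
\lim_{R\to\infty}f[A_R]=\begin{pmatrix}f[P_{k+1}]&LJ\\LJ&f[P_2]\end{pmatrix}.
\]
The vectors $\xi$ whose coordinates sum to zero within each of the two blocks form a space of dimension $k+1$. On this space, the quadratic form of the limit is $(f(x)-f(y))\|\xi\|^2$. Hence $n_-(f[A_R])\geq k+1$ for large $R$, a contradiction. So $L=-\infty$.

Now let $A\in H_4(\F)$ with $n_-(A)\leq1$, and suppose that $f[A]$ is negative definite on a two-dimensional space $V$. The matrix $A\oplus(-R\,\Id_{k-1})$ has at most $k$ negative eigenvalues. In its image, only the last $k-1$ diagonal entries depend on $R$, and they tend to $-\infty$. So the image is negative definite on $V\oplus\F^{k-1}$ for large $R$. This contradicts (1) and proves \eqref{Efour}.

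By Lemma~\ref{Lfour}, $f(x)=cx+d$ on $\R$ with $c>0$ and $d\geq0$. If $\F=\C$, apply \eqref{Efour} to $\Sigma_0(C)$, where $C\in H_3(\C)$ has inertia $(2,1)$. By \eqref{Eshift}, the function $(f-d)/c$ satisfies the hypotheses of Lemma~\ref{Lcomplex}. This gives (2).

\smallskip\noindent\emph{Case 2: $f\equiv d$ on $\R$.} There is nothing to prove if $\F=\R$. Let $\F=\C$, and suppose that $w:=f(z)-d\neq0$ for some $z$. Let $M$ be any Hermitian matrix with zero diagonal and entries in $\{0,w,\overline w\}$. Then $M+dJ=f[A]$ for a positive definite $A$: use off-diagonal entries in $\{0,z,\overline z\}$ and a large diagonal. Therefore
\begin{equation}\label{EM1}
n_-(M+dJ)\leq k\qquad\text{if $M$ has size at most }n .
\end{equation}
Applying this to $M\oplus0$ and using \eqref{Eshift}, we also get
\begin{equation}\label{EM2}
n_-(M)\leq k\qquad\text{if $M$ has size at most }n-1 .
\end{equation}

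Let $M_2:=\left(\begin{smallmatrix}0&w\\\overline w&0\end{smallmatrix}\right)$, which has inertia $(1,1)$. If $k=1$, then $n=5$, and $M_2\oplus M_2$ violates \eqref{EM2}. So let $k\geq2$ and $n=2k+2$.

For $m\in\{3,5\}$, let $M_m$ be the Hermitian matrix supported on an $m$-cycle whose entries in positions $(1,2),(2,3),\dots,(m,1)$ are $w,\overline w,\dots,w$, in alternation. Its leading block of size $m-1$ is supported on a path with an even number of vertices. That block is nonsingular and similar to its negative, so it has inertia $(\frac{m-1}2,\frac{m-1}2)$. Moreover, $\det M_m=2|w|^{m-1}\Re w$. By Lemma~\ref{Lschur}, we have the following three possibilities.
\begin{itemize}
\item If $\Re w>0$, then $\In M_3=(1,2)$. The matrix $M_3\oplus M_2^{\oplus(k-1)}$, of size $2k+1$, violates \eqref{EM2}.
\item If $\Re w<0$, then $\In M_5=(2,3)$. The matrix $M_5\oplus M_2^{\oplus(k-2)}$, of size $2k+1$, violates \eqref{EM2}.
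\item If $\Re w=0$, let $M:=M_2^{\oplus(k+1)}$. The entries of $M^{-1}=|w|^{-2}M$ sum to zero, so $\det(M+sJ)=\det M\neq0$ for all real $s$. Hence $\In(M+dJ)=\In M=(k+1,k+1)$, which violates \eqref{EM1}.
\end{itemize}
We conclude that $f\equiv d$ on $\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC} (optimality of the dimension)]
It suffices to give examples for $n=N_\F(k)-1$. None of the three functions below satisfies (2).

Let $\F=\R$, $n=k+2$, and $f(x):=\max\{x,0\}$. If $A$ has a negative off-diagonal entry, then $f[A]$ has a $2\times2$ principal submatrix that is diagonal and nonnegative. Thus $n_-(f[A])\leq n-2=k$. Otherwise $f[A]-A$ is a nonnegative diagonal matrix, and $n_-(f[A])\leq n_-(A)$.

Let $\F=\C$, $k\geq2$, $n=2k+1$, and $f(z):=i\,\Im z$. For Hermitian $A$, the matrix $f[A]$ is Hermitian and $f[A]^T=-f[A]$. Its spectrum is therefore symmetric about $0$, and $n_-(f[A])\leq k$.

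Let $\F=\C$, $k=1$, $n=4$, and let $f$ be the indicator function of $\R$. Then $f[A]-\Id$ is the adjacency matrix of a graph on four vertices. If some three vertices span $0$, $1$, or $3$ edges, then the corresponding principal submatrix of $f[A]$ is positive semidefinite, so $n_-(f[A])\leq1$. Otherwise every three vertices span exactly two edges. The graph is then a $4$-cycle, and $f[A]$ has eigenvalues $3,1,1,-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGKP}
A.~Belton, D.~Guillot, A.~Khare, and M.~Putinar.
Negativity-preserving transforms of tuples of symmetric matrices.
arXiv:2310.18041, version of February 2026.

\bibitem{BGKP-Lob}
A.~Belton, D.~Guillot, A.~Khare, and M.~Putinar.
Distance preservers for Lobachevsky space.
arXiv:2608.22568, 2026.

\bibitem{BG}
L.~Bouthat and D.~Guillot.
A finite-order characterization of entrywise positivity preservers.
arXiv:2608.15904, 2026.

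\bibitem{FH}
C.~H. FitzGerald and R.~A. Horn.
On fractional Hadamard powers of positive definite matrices.
\emph{J. Math. Anal. Appl.}, 61:633--642, 1977.

\bibitem{GGVY-ff}
D.~Guillot, H.~Gupta, P.~K. Vishwakarma, and C.~H. Yip.
Positivity preservers over finite fields.
arXiv:2404.00222, 2024.

\bibitem{GGVY}
D.~Guillot, H.~Gupta, P.~K. Vishwakarma, and C.~H. Yip.
Entrywise transforms preserving matrix positivity and non-positivity.
arXiv:2507.06076, 2025.

\bibitem{GKR}
D.~Guillot, A.~Khare, and B.~Rajaratnam.
Preserving positivity for rank-constrained matrices.
\emph{Trans. Amer. Math. Soc.}, 369:6105--6145, 2017. arXiv:1406.0042.

\bibitem{JP}
C.~R. Johnson and S.~Pierce.
Linear maps on Hermitian matrices: the stabilizer of an inertia class.
\emph{Canad. Math. Bull.}, 28:401--404, 1985.

\bibitem{Loewy}
R.~Loewy.
Linear maps which preserve an inertia class.
\emph{SIAM J. Matrix Anal. Appl.}, 11:107--112, 1990.

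\bibitem{RV}
A.~W. Roberts and D.~E. Varberg.
\emph{Convex Functions}. Academic Press, 1973.

\bibitem{Rudin}
W.~Rudin.
Positive definite sequences and absolutely monotonic functions.
\emph{Duke Math. J.}, 26:617--622, 1959.

\bibitem{Schoenberg}
I.~J. Schoenberg.
Positive definite functions on spheres.
\emph{Duke Math. J.}, 9:96--108, 1942.

\bibitem{Schur}
I.~Schur.
Bemerkungen zur Theorie der beschr\"ankten Bilinearformen mit unendlich vielen Ver\"anderlichen.
\emph{J. Reine Angew. Math.}, 140:1--28, 1911.

\bibitem{Vasudeva}
H.~L. Vasudeva.
Positive definite matrices and absolutely monotonic functions.
\emph{Indian J. Pure Appl. Math.}, 10:854--858, 1979.

\end{thebibliography}

\end{document}
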